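\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\rs}{rs}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Schwarz reflection for closed operators]{A short proof of the Schwarz
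reflection principle for closed operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Schwarz reflection principle of Derezi\'nski and
Wrochna for closed operators with complemented graphs. The Banach spaces need
not be reflexive and the resolvent sets may be empty. The proof uses the bounded
inverse theorem, the Neumann series and the Hahn--Banach theorem. It needs
neither the gap topology nor weak holomorphy.

Equally short arguments give the uniqueness of analytic continuation, the
Hilbert space criterion for holomorphy, and conditions for the holomorphy of
products and sums. An example shows that the reflection principle can fail if
the graph is not complemented.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definition of holomorphic operator-valued functions}

For bounded operators the Schwarz reflection principle is immediate. Let $\cH^*$
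be the space of continuous antilinear functionals on a complex Banach space
$\cH$. The map $A\mapsto A^*$ is an antilinear isometry, and
\begin{equation}\label{quot}
\frac{A_z^*-A_{z_0}^*}{\bar z-\bar z_0}
=\Big(\frac{A_z-A_{z_0}}{z-z_0}\Big)^* .
\end{equation}
By the Cauchy criterion, one of these two difference quotients converges in norm
as $z\to z_0$ iff the other does. Thus $z\mapsto A_z$ is complex differentiable
at $z_0$ iff $z\mapsto A_{\bar z}^*$ is complex differentiable at $\bar z_0$.

Our aim is to reduce the case of closed operators directly to \eqref{quot}. We
follow the definitions of \cite{DW}. The symbols $\cB(\cH_1,\cH_2)$,
$\cC(\cH_1,\cH_2)$ and $\Grass(\cH)$ stand for bounded everywhere defined
operators, closed operators and closed subspaces, respectively. A closed
subspace is \emph{complemented} if it has a closed complement. The set
$\Theta\subset\C$ is open, and ``differentiable'' always means ``complex
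differentiable''.

\begin{definition}
A \emph{resolution} of $\Theta\ni z\mapsto\cX_z\in\Grass(\cH)$ near $z_0$
consists of a Banach space $\cK$ and injective operators $R_z\in\cB(\cK,\cH)$
with $\Ran R_z=\cX_z$, given for $z$ near $z_0$. The family $\cX_z$ is
\emph{differentiable at $z_0$} if some such resolution is norm differentiable at
$z_0$. It is \emph{holomorphic} if this holds at every point of $\Theta$.

A family $T_z\in\cC(\cH_1,\cH_2)$ has one of these properties if the family of
graphs $\Gr(T_z)\in\Grass(\cH_1\oplus\cH_2)$ has it.
\end{definition}

\subsection*{Main results and structure of the paper}

The following is the central result of Derezi\'nski and Wrochna
\cite[Thm.~3.42]{DW}. They assume that all the graphs are complemented; we need
this only at $z_0$.

\begin{theorem}[Schwarz reflection principle]\label{main}
Let $\cH_1,\cH_2$ be Banach spaces and let $T_z\in\cC(\cH_1,\cH_2)$,
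$z\in\Theta$, be densely defined. Suppose that $\Gr(T_{z_0})$ is complemented.
Then $z\mapsto T_z$ is differentiable at $z_0$ iff $z\mapsto T_{\bar z}^*$ is
differentiable at $\bar z_0$.
\end{theorem}

The idea is to use $\Gr(T_{z_0})$ and its complement as coordinate axes in place
of $\cH_1$ and $\cH_2$. In these coordinates $\Gr(T_z)$ is the graph of a
\emph{bounded} operator $A_z$, and its annihilator is the graph of $-A_z^*$. The
whole proof consists of Lemmas \ref{chart} and \ref{dual} and the few lines that
follow the latter.

Sec.~\ref{sec2} contains this proof and that of the uniqueness of analytic
continuation \cite[Thm.~3.38]{DW}. Sec.~\ref{sec3} treats the Hilbert space
criterion \cite[Prop.~4.8]{DW}. Sec.~\ref{sec4} is a supplement on products and
sums. No result of \cite{DW} is used.

\subsection*{Bibliographical notes}

This notion of holomorphy is that of Rellich and Kato \cite[Ch.~VII]{K}. The
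uniqueness theorem is due to Bruk \cite{B}, whose note we know through the
account in \cite{DW}.

The only earlier proof of Thm.~\ref{main} known to us is that of \cite{DW}. In
the numbering of the arXiv version, it has four stages:
\begin{enumerate}
\item a continuous resolution gives continuity in the gap topology
(Props.~3.3, 3.16, 3.22);
\item complementarity survives perturbations of small gap (Lemma~3.12,
Prop.~3.13);
\item the projection onto $\cX_z$ along a fixed complement is differentiable iff
$\cX_z$ is (Props.~2.8, 3.6, 3.32, 3.33);
\item one takes adjoints of the projections, and returns from $\cH^*$ to $\cH$
through the bidual and the equivalence of weak and norm holomorphy (Prop.~3.40).
\end{enumerate}
We share with that proof the choice of a fixed complement, and our $A_z$ is the
off-diagonal block of the projection in (3). The saving lies in how $A_z$ is
obtained. Stages (1)--(3), with all their estimates, are replaced by the
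inversion of one component of the resolution. Stage (4) is replaced by the
Hahn--Banach theorem and \eqref{quot}. This also takes care of two delicate
points of the converse implication: a common complement of the $\cX_z$ must be
found from information on their annihilators, and differentiability is given at
one point only.

The ingredients are classical. Graphs of bounded operators form the usual charts
on the Grassmannian of complemented subspaces, see Douady \cite{D}.
Lemma~\ref{dual} is a form of the duality for pairs of closed subspaces
\cite[Ch.~IV, \S4]{K}; we prove it directly. Lemma~\ref{kernel} belongs to the
theory of holomorphic one-sided inverses, cf.\ \cite{I}. The examples in
Sec.~\ref{counter} adapt a known device, usually attributed to Douady, for
producing nearby non-isomorphic subspaces; see \cite{O} for a survey of that
subject.

\subsection*{Limitations and issues}

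The complement in Thm.~\ref{main} cannot be dispensed with (Example~\ref{ex1}).
The results on products and sums under the conditions $\Dom A_z+\Ran B_z=\cH$
and $\Dom T_z+\Dom S_z=\cH_1$ are proved here for Hilbert spaces only. In
\cite[Thms.~5.12, 5.16]{DW} they are stated for Banach spaces, but Examples
\ref{ex1} and \ref{ex2} show that they fail in that generality.

\section{Banach space theory}\label{sec2}

All spaces in this section are complex Banach spaces. Recall that a bounded
bijection has a bounded inverse. Recall also that if a family of bounded
operators $a_z$ is differentiable at $z_0$ and $a_{z_0}$ is invertible, then by
the Neumann series $a_z^{-1}$ exists near $z_0$ and is differentiable at $z_0$.

\subsection{Holomorphic families of closed subspaces}

\begin{lemma}\label{chart}
Let $\cX_z\in\Grass(\cE\oplus\cF)$, and suppose that $\cX_{z_0}$ is the graph of
an operator in $\cB(\cE,\cF)$, for instance $\cX_{z_0}=\cE$. Then $\cX_z$ is
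differentiable at $z_0$ iff $\cX_z=\Gr(A_z)$ near $z_0$, where
$A_z\in\cB(\cE,\cF)$ is norm differentiable at $z_0$.
\end{lemma}

\begin{proof}
$\Rightarrow$: Let $R_z=(a_z,b_z):\cK\to\cE\oplus\cF$ be a resolution
differentiable at $z_0$. Since $\cX_{z_0}$ is a graph over $\cE$, the operator
$a_{z_0}$ is bijective. So $a_z$ is invertible near $z_0$, and
$\cX_z=\Ran(R_za_z^{-1})=\Gr(b_za_z^{-1})$.

$\Leftarrow$: The maps $x\mapsto(x,A_zx)$ form a resolution.
\end{proof}

\begin{proposition}[Uniqueness of analytic continuation]\label{unique}
Let $\Theta$ be connected and let $\cX_z,\cY_z$ be holomorphic families of
complemented subspaces of $\cH$. If the set $\{z:\cX_z=\cY_z\}$ has an
accumulation point in $\Theta$, then it equals $\Theta$.
\end{proposition}

\begin{proof}
Let $w\in\Theta$ be any accumulation point of this set, and write
$\cH=\cE\oplus\cF$ with $\cE=\cX_w$. Lemma~\ref{chart}, applied first at $w$ and
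then at each nearby point, gives $\cX_z=\Gr(A_z)$ with $A_z$ holomorphic near
$w$. In particular, $\cX_z$ has a resolution holomorphic near $w$. For the same
reason so has $\cY_z$; write the latter as $(a_z,b_z):\cK\to\cE\oplus\cF$. Then
\[
\cY_z\subset\cX_z\quad\Longleftrightarrow\quad b_z-A_za_z=0 .
\]
By the ordinary identity theorem this holds near $w$, and by symmetry
$\cX_z=\cY_z$ near $w$. Hence the accumulation points form a non-empty, open and
closed subset of $\Theta$, on which $\cX_z=\cY_z$.
\end{proof}

Taking graphs, we obtain the version for operators.

\begin{corollary}[\cite{B}, {\cite[Thm.~3.38]{DW}}]
Let $\Theta$ be connected and let $T_z,S_z\in\cC(\cH_1,\cH_2)$ be holomorphic,
with complemented graphs. If $T_z=S_z$ on a set with an accumulation point in
$\Theta$, then $T_z=S_z$ on $\Theta$.
\end{corollary}

\subsection{Holomorphic families in the dual space}

We identify $(\cE\oplus\cF)^*$ with $\cE^*\oplus\cF^*$, so that $(\xi,\eta)$
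acts by $(x,y)\mapsto\xi(x)+\eta(y)$. The annihilator $\cE^\perp$ is then
$\cF^*$. In particular, annihilators of complemented subspaces are complemented.

\begin{lemma}\label{dual}
Let $\cX\in\Grass(\cE\oplus\cF)$ and $B\in\cB(\cF^*,\cE^*)$. Then
\[
\cX^\perp=\{(B\eta,\eta):\eta\in\cF^*\}
\]
iff $\cX=\Gr(A)$ for some $A\in\cB(\cE,\cF)$ with $B=-A^*$.
\end{lemma}

\begin{proof}
$\Leftarrow$: The functional $(\xi,\eta)$ vanishes on $\Gr(A)$ iff
$\xi+A^*\eta=0$.

$\Rightarrow$: If $(x,y)\in\cX$, then $\eta(y)=-(B\eta)(x)$ for all
$\eta\in\cF^*$, so $\|y\|\le\|B\|\|x\|$ by the Hahn--Banach theorem. Thus $\cX$
is the graph of an operator $A$ bounded on its domain, and this domain is closed
because $\cX$ is. If $\xi\in\cE^*$ vanishes on $\Dom A$, then
$(\xi,0)\in\cX^\perp$, so $\xi=B0=0$. By the Hahn--Banach theorem again,
$\Dom A=\cE$. The first part now gives $B=-A^*$.
\end{proof}

\begin{proposition}[Reflection principle for subspaces]\label{refl}
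Let $\cX_z\in\Grass(\cH)$, $z\in\Theta$, with $\cX_{z_0}$ complemented. Then
$z\mapsto\cX_z$ is differentiable at $z_0$ iff $z\mapsto\cX_{\bar z}^\perp$ is
differentiable at $\bar z_0$.
\end{proposition}

\begin{proof}
Write $\cH=\cE\oplus\cF$ with $\cX_{z_0}=\cE$, so that $\cX_{z_0}^\perp=\cF^*$.
Consider the statements:
\begin{itemize}
\item[(a)] $\cX_z=\Gr(A_z)$ near $z_0$, with $A_z\in\cB(\cE,\cF)$ differentiable
at $z_0$;
\item[(b)] $\cX_{\bar z}^\perp=\{(B_z\eta,\eta):\eta\in\cF^*\}$ near $\bar z_0$,
with $B_z\in\cB(\cF^*,\cE^*)$ differentiable at $\bar z_0$.
\end{itemize}
By Lemma~\ref{chart} they express the differentiability of the two families. By
Lemma~\ref{dual} and \eqref{quot} they are equivalent, with
$B_z=-A_{\bar z}^*$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
By the definition of the adjoint, the isomorphism $(\eta,\xi)\mapsto(-\xi,\eta)$
maps $\Gr(T_{\bar z}^*)$ onto $\Gr(T_{\bar z})^\perp$. It does not depend on
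$z$, so both it and its inverse preserve differentiability. It remains to apply
Prop.~\ref{refl} to $\cX_z=\Gr(T_z)$.
\end{proof}

The same isomorphism shows that $\Gr(T_z^*)$ is complemented whenever $\Gr(T_z)$
is.

\section{Hilbert space theory}\label{sec3}

Now let $\cH_1,\cH_2$ be Hilbert spaces and let $T_z\in\cC(\cH_1,\cH_2)$ be
densely defined. The operator $\langle T_z\rangle=(\one+T_z^*T_z)^{1/2}$ maps
$\Dom T_z$ onto $\cH_1$, and $\|\langle T_z\rangle x\|^2=\|x\|^2+\|T_zx\|^2$
\cite[Ch.~VI, \S2]{K}. Therefore
\[
J_z:=\big(\langle T_z\rangle^{-1},\,T_z\langle T_z\rangle^{-1}\big)
:\cH_1\to\cH_1\oplus\cH_2
\]
is an isometry onto $\Gr(T_z)$. When $J_{z_0}^*J_z$ is invertible, the
\emph{relative characteristic matrix} of \cite{DW} is defined by
\[
M_z:=J_z(J_{z_0}^*J_z)^{-1}J_{z_0}^* .
\]
In \cite[Prop.~4.8]{DW} the bounded operator $J_{z_0}^*J_z$ is written as
$\langle T_{z_0}\rangle^{-1}(\one+T_{z_0}^*T_z)\langle T_z\rangle^{-1}$, and
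$M_z$ is written out as a $2\times2$ matrix.

\begin{proposition}
The family $T_z$ is differentiable at $z_0$ iff $J_{z_0}^*J_z$ is invertible
near $z_0$ and $M_z$ is norm differentiable at $z_0$.
\end{proposition}

\begin{proof}
$\Rightarrow$: Let $R_z$ be a resolution of $\Gr(T_z)$ differentiable at $z_0$.
Then $R_z=J_zG_z$ with $G_z:=J_z^*R_z$ invertible. The operator
$J_{z_0}^*R_z=(J_{z_0}^*J_z)G_z$ is invertible at $z_0$, hence near $z_0$. So
$J_{z_0}^*J_z$ is invertible there, and
$M_z=R_z(J_{z_0}^*R_z)^{-1}J_{z_0}^*$ is differentiable at $z_0$.

$\Leftarrow$: The operators $M_zJ_{z_0}=J_z(J_{z_0}^*J_z)^{-1}$ form a
resolution of $\Gr(T_z)$.
\end{proof}

\section{Products and sums of holomorphic functions}\label{sec4}

We return to Banach spaces. Products and sums have their natural domains, and
$\mu\in\rs T$ means that $T-\mu\one$ has a bounded everywhere defined inverse.

\subsection{Products of closed operators}

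\begin{lemma}\label{kernel}
Let $L_z\in\cB(\cK,\cH)$ be norm differentiable at $z_0$, and let $L_{z_0}$ have
a bounded right inverse $G$. Then $\Ker L_z$ is differentiable at $z_0$.
\end{lemma}

\begin{proof}
On $\cK=\Ker L_{z_0}\oplus\Ran G$ write $L_z(x,y)=c_zx+d_zy$. Then $d_{z_0}$ is
invertible, and $\Ker L_z=\Gr(-d_z^{-1}c_z)$ near $z_0$.
\end{proof}

As in \cite[Thm.~5.12]{DW}, we parametrize the graph of a product by a kernel.

\begin{theorem}\label{prod}
Let $A_z\in\cC(\cH,\cH_2)$ and $B_z\in\cC(\cH_1,\cH)$ be holomorphic. Suppose
that for each $z\in\Theta$ the product $A_zB_z$ is closed and one of the
following holds:
\begin{enumerate}
\item $\cH_1=\cH_2$ and $\rs(B_zA_z)\ne\emptyset$;
\item $\cH,\cH_1,\cH_2$ are Hilbert spaces and $\Dom A_z+\Ran B_z=\cH$;
\item $A_z$ is densely defined and $B_z$ is Fredholm.
\end{enumerate}
Then $z\mapsto A_zB_z$ is holomorphic.
\end{theorem}

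\begin{proof}
Fix $z_0$, and take resolutions $(U_z,A_zU_z)$ of $\Gr(A_z)$ and $(V_z,B_zV_z)$
of $\Gr(B_z)$ differentiable at $z_0$. Put $L_z(k,l)=B_zV_zk-U_zl$. The map
$(k,l)\mapsto(V_zk,A_zU_zl)$ sends $\Ker L_z$ bijectively onto $\Gr(A_zB_z)$, so
it turns a differentiable resolution of the former into one of the latter. By
Lemma~\ref{kernel}, it suffices to find a bounded right inverse of $L_{z_0}$.
Dropping the index $z_0$ and using graph norms, we can identify this operator
with
\[
L:\Dom B\oplus\Dom A\to\cH,\qquad L(x,y)=Bx-y .
\]

(1): With $\mu\in\rs(BA)$ and $R=(BA-\mu\one)^{-1}$, take
$h\mapsto(ARh,\mu Rh)$. It is bounded because $AR$ is closed and everywhere
defined, and $BAR=\one+\mu R$.

(2): $L$ maps the orthogonal complement of its kernel bijectively onto $\cH$.

(3): $\Ker B$ has a closed complement $\cE$ in $\Dom B$, and the dense subspace
$\Dom A$ contains a finite-dimensional complement $\cF$ of $\Ran B$. Then $L$
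maps $\cE\oplus\cF$ bijectively onto $\cH$.
\end{proof}

An operator with non-empty resolvent set is closed. So case (1), applied to both
orders of the factors, contains \cite[Thm.~5.10]{DW}.

\subsection{Sums of closed operators}

\begin{theorem}\label{sum}
Let $\cH_1,\cH_2$ be Hilbert spaces and let $T_z,S_z\in\cC(\cH_1,\cH_2)$ be
holomorphic. If $T_z+S_z$ is closed and $\Dom T_z+\Dom S_z=\cH_1$ for each
$z\in\Theta$, then $z\mapsto T_z+S_z$ is holomorphic.
\end{theorem}

\begin{proof}
Take resolutions $(V_z,T_zV_z)$ and $(U_z,S_zU_z)$ differentiable at $z_0$. The
operator $L_z(k,l)=V_zk-U_zl$ is surjective, and its domain is isomorphic to a
Hilbert space, so Lemma~\ref{kernel} applies. The map
$(k,l)\mapsto(V_zk,\,T_zV_zk+S_zU_zl)$ sends $\Ker L_z$ bijectively onto
$\Gr(T_z+S_z)$.
\end{proof}

\subsection{Counterexamples}\label{counter}

We use two standard facts \cite[Sec.~2.3]{AK}: there is a bounded surjection
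$Q:\ell^1\to\ell^2$, and no subspace of $\ell^1$ is isomorphic to $\ell^2$.
Consider the holomorphic family of bounded surjections
\[
B_z:\ell^1\oplus\ell^2\to\ell^2,\qquad B_z(x,y)=Qx-zy,\qquad z\in\C .
\]

\begin{example}\label{ex1}
Let $A\in\cC(\ell^2,\ell^1)$ be the inverse of the inclusion
$\ell^1\subset\ell^2$, and put $T_z=AB_z$. Its domain is dense because $B_z$ is
an open map. Its graph is the kernel of the bounded surjection
\[
L_z:\ell^1\oplus\ell^2\oplus\ell^1\to\ell^2,\qquad L_z(x,y,v)=Qx-zy-v .
\]
For $z\ne0$ we can solve for $y$, so
$\Gr(T_z)\simeq\ell^1\oplus\ell^1\simeq\ell^1$. But $\Gr(T_0)$ contains
$\{0\}\oplus\ell^2\oplus\{0\}$. A resolution near $0$ would make these graphs
isomorphic, so $T_z$ is not differentiable at $0$. Thus Thm.~\ref{prod}\,(2)
does not extend to Banach spaces.

On the other hand, $L_z^*$ is injective with range $(\Ker L_z)^\perp$. So
$L_{\bar z}^*$ is a holomorphic resolution of $\Gr(T_{\bar z})^\perp$, and
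$z\mapsto T_{\bar z}^*$ is holomorphic. Thus Thm.~\ref{main} fails without the
assumption on $\Gr(T_{z_0})$.
\end{example}

\begin{example}\label{ex2}
In $\ell^1\oplus\ell^2\oplus\ell^2$ consider the zero operators with domains
$\Gr(B_z)$ and $\ell^1\oplus\ell^2\oplus\{0\}$. Both are closed and holomorphic,
and their domains add up to the whole space. Their sum is the zero operator on
the closed subspace $\Ker B_z\oplus\{0\}$. This subspace is isomorphic to
$\ell^1$ for $z\ne0$ and contains a copy of $\ell^2$ for $z=0$. Thus
Thm.~\ref{sum} does not extend to Banach spaces either.
\end{example}

\begin{thebibliography}{DW}

\bibitem[AK]{AK} F.~Albiac, N.~J.~Kalton, \emph{Topics in Banach Space Theory},
Springer, 2006.

\bibitem[B]{B} V.~M.~Bruk, On a uniqueness theorem for holomorphic families of
operators, \emph{Math. Notes} \textbf{53} (1993), 353--354.

\bibitem[DW]{DW} J.~Derezi\'nski, M.~Wrochna, Continuous and holomorphic
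functions with values in closed operators, \emph{J. Math. Phys.} \textbf{55}
(2014), 083512. Statements are cited from arXiv:1309.0164.

\bibitem[D]{D} A.~Douady, Le probl\`eme des modules pour les sous-espaces
analytiques compacts d'un espace analytique donn\'e, \emph{Ann. Inst. Fourier}
\textbf{16} (1966), no.~1, 1--95.

\bibitem[I]{I} S.~Ivanov, On holomorphic relative inverses of operator-valued
functions, \emph{Pacific J. Math.} \textbf{78} (1978), 345--358.

\bibitem[K]{K} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd
ed., Springer, 1976.

\bibitem[O]{O} M.~I.~Ostrovskii, Topologies on the set of all subspaces of a
Banach space and related questions of Banach space geometry,
arXiv:math/9303202.

\end{thebibliography}

\end{document}
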